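# Reaction rates and the noisy saddle-node bifurcation to all orders: Nonlinear scaling variables in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a saddle-node bifurcation, the time to escape over a vanishing barrier obeys a universal scaling law. That law is the first term of an expansion in $g^{2/3}$, where $g$ is the noise amplitude. We derive the whole expansion for a general diffusion in any dimension, with no assumption of detailed balance, additive noise or ellipticity. To every order, and uniformly from high barriers to steep slopes, the Laplace transform of the escape time is one universal function of three nonlinear scaling variables, times a regular factor. The mean reduces to a closed formula in Airy functions. The leading correction to the entire distribution is only a shift of the threshold and of the origin of time. We compute corrections explicitly for anharmonic forces, inertia and colored noise.

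## I. INTRODUCTION

This paper determines all corrections to scaling for barrier crossing near a saddle-node bifurcation. We show that anharmonicity, state-dependent noise, extra degrees of freedom, and the launching and absorbing positions enter only through three nonlinear scaling variables and one regular background term. We prove that the remaining relative error is smaller than any power of the noise.

Kramers' theory [1,2] requires a barrier much larger than the temperature. When the barrier disappears, the relevant model is $\dot x=\epsilon+x^2+g\xi(t)$, with $\xi$ unit white noise. Its passage times were studied in Refs. [3–5]. Hathcock and Sethna [6] placed this model at the center of a renormalization group description, with mean escape time $g^{-2/3}\mathcal T(\alpha)$, where $\alpha=\epsilon/g^{4/3}$ and

$$
\mathcal T(\alpha)=\sqrt{2\pi}\int_0^\infty \frac{e^{-r^3/6-2\alpha r}}{\sqrt r}\,dr=2^{1/3}\pi^2\left[\mathrm{Ai}^2+\mathrm{Bi}^2\right](-2^{2/3}\alpha).\tag{1}
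$$

The same function appears in Halperin's density of states [7]. Reference [6] also gives finite-endpoint corrections for the cubic potential, anharmonic corrections in the limits $\alpha\to\pm\infty$, and an approximate distribution. It leaves open how these corrections combine, how they affect the distribution, and what happens with inertia, colored noise or several coordinates.

The closest rigorous work is that of Giacomin and Merle [8]. They prove convergence to the universal law in one dimension at fixed $\alpha$, and analyze its Laplace transform through a quartic oscillator. In higher dimensions, the reduction to one soft mode is a standard leading-order approximation [9]. Sharp Eyring–Kramers laws are known for degenerate critical points of gradient systems [10,11], for operators with a known Gibbs state [12], and for non-Gibbsian double wells [13]. To our knowledge, none of these works gives the higher orders uniformly through a saddle-node.

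We build on several existing ideas. Nonlinear scaling variables are due to Wegner [14], and their link to normal forms is developed in Ref. [15]. Uniform asymptotics by a change of variables goes back to Refs. [16,17]. Reference [12] constructs a coordinate order by order near a nondegenerate saddle, and Ref. [18] uses a committor-like coordinate with a random change of clock. What we add is a normal form that retains physical time at the bifurcation, together with error bounds that survive exponentially long escape times.

We consider the Itô equation in $\mathbb R^d$,

$$
dX=b(X)\,dt+g\,\sigma(X)\,dW .\tag{2}
$$

Here $b$ and $\sigma$ are smooth in $x$, in the control parameter $\epsilon$, and in $h=g^2$, so Stratonovich equations are included. The matrix $D=\sigma\sigma^T$ may be singular. The escape time $\tau$ is the first exit time from a bounded open set $\Omega$, starting at $x_0$. At $\epsilon=h=0$ we assume the following.

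1. **The origin is a generic saddle-node.** In coordinates $x=(u,y)\in\mathbb R\times\mathbb R^{d-1}$ the Jacobian is $\mathrm{diag}(0,M)$, where $M$ is stable (all its eigenvalues have negative real part). The numbers $\partial_\epsilon b^u$, $\frac12\partial_u^2b^u$ and $D^{uu}$ are nonzero there. We scale $u$, $\epsilon$ and $g$ so that all three equal 1.
2. **There is a reaction path.** The orbit from $x_0$ into the origin and the orbit leaving the origin form a smooth arc tangent to the $u$ axis, that is, a center manifold continued along the flow. The arc stays in $\Omega$ until it crosses a smooth part of $\partial\Omega$ transversally at $x_+$.
3. **There is no other trap.** Every orbit starting in $\overline\Omega$ either leaves $\overline\Omega$ or tends to the origin.

## II. NORMAL FORM AND SCALING THEORY

### A. The scaling form to all orders

Let $F$ be the solution of

$$
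\tfrac12F''+(z^2+\alpha)F'=(\Lambda+\nu z)F,\qquad F\sim|z|^\nu\quad(z\to-\infty).\tag{3}
$$

Define $\mathcal D(\alpha,\Lambda,\nu)=\lim_{z\to+\infty}z^{-\nu}F(z)$. The function $Fe^{z^3/3+\alpha z}$ solves a Schrödinger equation with a quartic potential. For polynomial potentials, the solutions that decay in a given sector are entire in the coefficients, with asymptotics that are locally uniform in them [19]. Hence $\mathcal D$ is entire. When $F$ and $\mathcal D$ are positive we set

$$
\mathcal G(\alpha,\Lambda,\nu)=\log\mathcal D=\mathrm{PV}\!\int_{-\infty}^\infty\frac{F'}{F}\,dz ,\tag{4}
$$

where PV denotes a symmetric cutoff at infinity. For $\nu=0$, $e^{-\mathcal G}$ is the Laplace transform of the universal law of Refs. [6,8].

Let $\lambda$ be the Laplace variable, $\kappa=h\lambda$, and $p=(\epsilon,h,\kappa)$. Our main result is the following.

*There are smooth functions $a,A,B,t_b$ of $p$, with $a(0)=0$ and $A(0)=1$, such that for every $N$ and every $\delta\in(0,1]$, as $g\to0$,*

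$$
\boxed{\,-\log\langle e^{-\lambda\tau}\rangle=\left[\mathcal G\!\left(\frac{a}{g^{4/3}},\frac{\lambda A}{g^{2/3}},\lambda B\right)+\lambda t_b\right]\left[1+O(g^N)\right]}\tag{5}
$$

*uniformly for $|\epsilon|\le g^\delta$ and $0<\lambda\le g^{\delta-2}$. The Taylor series of $a,A,B$ are determined algebraically by those of $b$ and $D$ at the origin. Only $t_b$ depends on $x_0$ and $\Omega$.*

This range extends far beyond the critical window $\epsilon=O(g^{4/3})$. It includes Arrhenius exponents of order $g^{3\delta/2-2}$. The rest of this section proves Eq. (5).

### B. Nonlinear scaling variables

Write $L=b\cdot\nabla+\frac h2D:\nabla\nabla$ for the generator, $\Gamma(\phi,\psi)=\nabla\phi\cdot D\nabla\psi$, and $w(z)=A+Bz$. We seek a reaction coordinate $\zeta(x,p)$ and a time shift $\phi(x,p)$ for which the two expressions

$$
\begin{aligned}
E_1&=L\zeta-\kappa\Gamma(\phi,\zeta)-\Gamma(\zeta,\zeta)(\zeta^2+a),\\
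E_2&=L\phi+1-\tfrac\kappa2\Gamma(\phi,\phi)-\Gamma(\zeta,\zeta)\,w(\zeta)
\end{aligned}\tag{6}
$$

vanish. At $\kappa=0$, the equation $E_1=0$ says that $\zeta(X_t)$ follows the cubic normal form in the clock $\Gamma(\zeta,\zeta)\,dt$. The equation $E_2=0$ converts that clock back to physical time.

We first solve both equations as formal power series in $(x,p)$, with $\phi=0$ at $x=0$. Give $u,y,\epsilon,h,\kappa$ the weights $1,1,2,3,5$, and let a subscript denote the part of a given weight. Then $L=L_0+L_1+\cdots$, where $L_j$ raises the weight by $j$ and $L_0=My\cdot\partial_y$.

On homogeneous polynomials of positive degree in $y$, the eigenvalues of $L_0$ are sums of eigenvalues of $M$. So $L_0$ is invertible there. At each weight, the terms containing $y$ therefore determine the $y$-dependent parts of $\zeta$ and $\phi$ of that weight. Only the equations on $y=0$ remain.

Start with $\zeta_1=u$, $a_2=\epsilon$ and $A_0=1$. Let $\bar\zeta_n$ and $\bar\phi_n$ be the restrictions of $\zeta_n$ and $\phi_n$ to $y=0$. At weight $n+1$, Eq. (6) on $y=0$ reads

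$$
\tfrac h2\bar\zeta_n''-(u^2+\epsilon)\bar\zeta_n'-2u\bar\zeta_n-a_{n+1}=\text{known}\qquad(n\ge2),\tag{7}
$$

$$
\tfrac h2\bar\phi_n''+(u^2+\epsilon)\bar\phi_n'-A_{n+1}-B_nu=\text{known}\qquad(n\ge0).\tag{8}
$$

The operator in Eq. (7) sends $u^k$ to $-(k+2)u^{k+1}$ plus lower powers of $u$. Working down in degree, we can match every positive power, and $a_{n+1}$ matches the constant. The operator in Eq. (8) sends $u^k$ to $ku^{k+1}$ plus lower powers. It matches $u^2,u^3,\dots$, while $A_{n+1}$ and $B_n$ match $1$ and $u$.

The recursion is not circular. At weight $n+1$, $E_2$ involves $\zeta$ up to weight $n+2$. Because $\kappa$ has weight 5, those terms of $\zeta$ involve $\phi$ only up to weight $n-1$. The formal solution thus exists and is unique. In particular, it is unaffected by changes of coordinates that agree to first order at the origin.

### C. Continuation along the reaction path

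Away from the origin we cannot expect to solve $E_1=0$, since the noise may not even act there. Only one combination of $E_1$ and $E_2$ will be needed. To identify it, consider the Riccati equation

$$
\tfrac h2R'+\tfrac\kappa2R^2+(z^2+a)R=w(z),\qquad R(-\infty)=0 .\tag{9}
$$

This is Eq. (3) in unscaled form: $\lambda R(z)=g^{-2/3}(F'/F)(z/g^{2/3})$, with the three arguments shown in Eq. (5). Hence $\mathcal G=\lambda\,\mathrm{PV}\!\int R\,dz$.

Equation (9) has a formal solution $\hat R=w/z^2+\cdots$ in powers of $(a,h,\kappa)$. By induction, its terms of order $n\ge1$ are polynomials in $1/z$ of degree at most $4n+2$, and they are $O(z^{-3})$ at infinity. Let $R^{(n)}$ be the truncation at order $n$.

Extend the reaction path slightly backward, and straighten it. We obtain a tube

$$
\mathcal N=\{u_-<u<u_+,\ |y|<r_0\}\subset\Omega ,
$$

in which the path is $y=0$, the start is $x_0=(u_0,0)$ with $u_-<u_0<0$, and the exit face $u=u_+$ lies in $\partial\Omega$. At $p=0$,

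$$
b^u=f(u)+O(|y|),\qquad b^y=M(u)y+O(|y|^2),
$$

where $f=u^2+O(u^3)$ is positive for $u\ne0$ and $M(0)=M$.

By Borel's lemma, choose smooth functions $a,A,B,\zeta,\phi^0$ with the Taylor series of Sec. II B. Fix a small $\ell>0$ such that $w\ge\frac12$ on $[-\ell,\ell]$. Using a cutoff, arrange that $|\zeta|\le\ell$ in the tube, that $\zeta=\pm\ell$ for $\pm u\ge\ell/2$, and that $\zeta$ has the sign of $u$ on the path at $p=0$.

Call a function *flat* at a point if all its derivatives vanish there. The functions $E_1$ and $E_2$ are flat at $(x,p)=0$. We now set $\phi=\phi^0+\chi$ and impose, as a power series in $(y,p)$ for each $u\neq0$,

$$
E_2-\hat R(\zeta)E_1=0 .\tag{10}
$$

Order the Taylor coefficients of $\chi$ first by their degree in $p$, and then by their degree $k$ in $y$. Equation (10) becomes a sequence of linear equations

$$
f(u)v'+M_k(u)v=q(u),\tag{11}
$$

where $M_k(u)$ is the action of $M(u)y\cdot\partial_y$ in degree $k$. If the earlier coefficients are flat at $u=0$, so is $q$, because the coefficients of $\hat R(\zeta)$ have only poles there.

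Each equation has a flat solution. For $k=0$, take $v=\int_0^u q/f$. For $k\ge1$, the matrix $M_k(0)$ is stable. The propagator of the homogeneous equation therefore satisfies

$$
\|\Pi(u,u')\|\le C\exp\left(-c\int_u^{u'}\frac{du''}{f}\right)
$$

for $u<u'$ on the same side of the origin. Here and below, $c$ and $C$ are positive constants. Take

$$
v(u)=\begin{cases}-\displaystyle\int_u^0\Pi(u,u')\frac{q}{f}\,du', & u<0,\\[2mm] \Pi(u,u_+)v(u_+)-\displaystyle\int_u^{u_+}\Pi(u,u')\frac qf\,du', & u>0.\end{cases}
$$

Both expressions vanish faster than any power of $u$. For the second, split the integral at $u'=2u$, beyond which $\|\Pi\|\le Ce^{-c/u}$. Equation (11) then gives the same decay for all derivatives.

The values $v(u_+)$ are free for $k\geq1$. We choose them so that $\phi$ is independent of $y$ on the exit face, to all orders. Borel's lemma again turns the series into a smooth $\chi$, and $E_1,E_2$ remain flat at the origin. Finally, let $t_b$ be a smooth function with the Taylor series

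$$
t_b=\phi(x_0)-\phi(x_+)-\mathrm{PV}\!\int_{|z|>\ell}\hat R\,dz .\tag{12}
$$

### D. Estimates for the normal form

Set $\rho=g^{\delta/10}$, so that $|\epsilon|$, $h$, $\kappa$ and $|a|$ are $O(\rho^{10})$. Call a quantity *moderate* if it is $O(e^{C\rho^5/h})$, and *negligible* if it is $O(e^{-c\rho^4/h})$. Powers of $1/g$ and $e^{C\lambda}$ are moderate. A negligible quantity is smaller than every power of $g$, and it stays negligible when multiplied by a moderate one.

We need two facts about Eq. (9). First, $R$ exists on the whole line, and

$$
|R-R^{(n)}|\le C_n\rho^{6n+6}/z^2\qquad\text{for }|z|\ge\rho/2.\tag{13}
$$

Second, on $[-\ell,\ell]$ the function $R$ is positive and moderate, with $\kappa R\le C\rho^5$.

To prove these, note that the bound on the pole orders makes $R^{(n)}$ solve Eq. (9) with a defect $e_n=O(\rho^{6n+6})$ for $|z|\ge\rho/4$. The difference $v=R-R^{(n)}$ obeys

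$$
\tfrac h2v'=-\left(z^2+a+\kappa R^{(n)}+\tfrac\kappa2v\right)v-e_n .
$$

In the strip $|v|\le C_n\rho^{6n+6}/z^2$ the bracket exceeds $z^2/2$. Since $h/|z|^3$ is small, the flow points into the strip on both half-lines when $C_n$ is large enough.

On the left, a limit of solutions started ever farther out stays in the strip. It is the only solution that vanishes at $-\infty$, since the difference of two such solutions would grow in that direction. This gives Eq. (13) on the left, and $R>0$ on $[-\ell,-\rho/4]$.

Up to $z=\ell$, the function $R$ cannot reach zero, because $R'>0$ at a zero. The inequality $\frac h2R'\le w+|a|R$ then gives $R\le Ch^{-1}e^{C\rho^{10}/h}$. Wherever $R'\ge0$, Eq. (9) also gives $\kappa R\le2|a|+\sqrt{2\kappa w}$. Together with the value at $-\ell$, this proves $\kappa R\le C\rho^5$.

On the right, compare $R$ with the solution that equals $R^{(n)}$ at $\rho/4$. Both are positive on $[\rho/4,\rho/2]$, so their difference contracts there by a factor $e^{-c\rho^3/h}$. Thus $R$ has entered the strip, with $C_n$ doubled, by $z=\rho/2$. It then stays there.

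### E. Bounding the error

For a function $\theta(x)$, define $\mathcal E[\theta]=L\theta+1-\frac\kappa2\Gamma(\theta,\theta)$. Then

$$
(L-\lambda)e^{-\lambda\theta}=-\lambda\,\mathcal E[\theta]\,e^{-\lambda\theta}.
$$

We bracket the true solution between two trial functions. Put $\eta=g^N$ and

$$
\theta_\pm(x)=\phi(x)-\phi(x_+)+\int_{\zeta(x)}^\ell\mu_\pm R\,dz,\qquad \mu_\pm(z)=1\pm g\eta\,(z+2\ell).\tag{14}
$$

Both are bounded below by $-C$. Let $\Theta=\mathrm{PV}\!\int R\,dz+t_b$. Equation (13) gives $\int_{-\ell}^\ell R\ge c/\rho$, so $\Theta\to\infty$. Equations (12) and (13) then give $\theta_\pm(x_0)=\Theta[1+O(\eta)]$. Our goal is to show that $-\log\langle e^{-\lambda\tau}\rangle=\lambda\Theta[1+O(\eta)]$.

Substituting Eq. (14) and using Eqs. (6) and (9), we find

$$
\begin{aligned}
\mathcal E[\theta_\pm]&=E_2-\mu_\pm RE_1\mp\Gamma(\zeta,\zeta)H_\pm,\\
H_\pm&=g\eta\left[\tfrac h2R+(\zeta+2\ell)\left(w+\tfrac\kappa2\mu_\pm R^2\right)\right]\ \ge\ \tfrac12 g\eta hR .
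\end{aligned}\tag{15}
$$

The purpose of $\mu_\pm$ is to produce this last term. It has a definite sign and is proportional to $R$, which is exponentially large when the barrier is high. There are three regions to check.

- **Near the origin, $|u|\le\rho$ and $|y|\le\rho^2$.** Here $E_1$ and $E_2$ are smaller than every power of $g$, and $\Gamma(\zeta,\zeta)\ge\frac12$. The last term in Eq. (15) dominates $\mu_\pm RE_1$, so $\pm\mathcal E[\theta_\pm]\le\eta$.
- **Along the path, $|u|\ge\rho$ and $|y|\le\rho^2$.** Here $|\zeta|\ge\rho/2$. The function $\zeta^{4n+2}(E_2-R^{(n)}E_1)$ is smooth in the whole tube. By Eq. (10), its Taylor coefficients in $(y,p)$ vanish up to order $n$ in $p$, so it is $O(\rho^{10n+10})$. With Eq. (13), this gives $E_2-RE_1=O(\rho^{6n+4})$. Also $(\mu_\pm-1)RE_1=O(g\eta/\rho^2)$. For large $n$ we again have $\pm\mathcal E[\theta_\pm]\le\eta$.
- **Away from the path, $|y|>\rho^2$.** Here $\mathcal E[\theta_\pm]$ is moderate.

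The third region is rarely visited. To quantify this, let $P$ solve $M^TP+PM=-I$, and set

$$
Z=e^{-C_1u}\,y\cdot Py,\qquad J=e^{c_1Z/h}+e^{c_1(u_0-u)/h}.
$$

For large $C_1$ and small $r_0$ we have $LZ\le-c|y|^2+C(\epsilon^2+h)$. Near $u=0$ this follows from the equation for $P$, and elsewhere from the term $-C_1fZ$. We also have $\Gamma(Z,Z)\le C|y|^2$.

For small $c_1$, the first exponential therefore satisfies $Le^{c_1Z/h}\le-e^{c_1Z/h}$, except where $|y|^2\le C(\epsilon^2+h)$. In that set both sides are moderate. The second exponential satisfies the same inequality for $u\le u_0/2$, where $b^u\ge c$, and it is exponentially small elsewhere. Hence $LJ\le-J+K$ with $K$ moderate.

If $\tau_1$ is the exit time from the tube, Dynkin's formula gives

$$
\left\langle J(X_{\tau_1})+\int_0^{\tau_1}J\,dt\right\rangle_x\le J(x)+K\langle\tau_1\rangle_x .\tag{16}
$$

Now $J(x_0)=2$, while $J\ge e^{c\rho^4/h}$ for $|y|\ge\rho^2$, and $J\ge e^{c/h}$ on all walls other than the exit face. On the exit face with $|y|\le\rho^2$, $\theta_\pm$ is smaller than every power of $g$. So for some negligible $\omega>0$,

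$$
\pm\mathcal E[\theta_\pm]\le\eta+\omega J\quad\text{in }\mathcal N,\qquad|\theta_\pm|\le\eta+\omega J\quad\text{on }\partial\mathcal N.\tag{17}
$$

*The mean.* First take $\kappa=0$. The function $V=\theta_++C+2\omega J\ge1$ satisfies

$$
LV\le-\tfrac12-\omega J .\tag{18}
$$

Thus $\langle\tau_1\rangle_x\le2V(x)$, which is moderate at $x_0$. Dynkin's formula for $\theta_\pm$, together with Eqs. (16) and (17), gives $\langle\tau_1\rangle=\Theta[1+O(\eta)]$.

*Leaving the tube.* We have $\tau=\tau_1$ unless the particle leaves through a wrong wall. By Eq. (16), this has probability at most $e^{-c/h}$ from $x_0$.

From a ball of small radius $r_1$ about the origin, Eqs. (16) and (18) show that the particle reaches the exit face within time $e^{Cr_1^2/h}$, with probability at least $\frac12$. By assumption 3 and compactness, from any point of $\Omega$ it reaches this ball or leaves $\Omega$ within a fixed time, again with probability at least $\frac12$.

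Since $r_1$ is arbitrary, the Markov property gives $\sup_x\langle\tau\rangle_x=e^{o(1/h)}$. The bound $\langle\tau^n\rangle_x\le n!\,(\sup_x\langle\tau\rangle_x)^n$ now shows that every moment of $\tau-\tau_1$ is negligible. In particular,

$$
\langle\tau\rangle=\Theta|_{\kappa=0}\,[1+O(\eta)].\tag{19}
$$

*The Laplace transform.* For $\kappa>0$, let $U_\pm=e^{-\lambda\theta_\pm}\le e^{C\lambda}$. Equation (17) gives

$$
\pm[L-\lambda(1\mp\eta)]U_\pm\ge-\lambda\omega JU_\pm .
$$

On $\partial\mathcal N$ we have $U_+\le e^{\lambda\eta}+\lambda\omega J$ and $U_-\ge e^{-\lambda\eta}-\lambda\omega J$, after enlarging $\omega$ by a moderate factor.

Apply Itô's formula to $e^{-\lambda(1\mp\eta)t}U_\pm(X_t)$ up to time $\tau_1$, and use Eq. (16). Replacing $\tau_1$ by $\tau$ costs at most $2\lambda\langle\tau-\tau_1\rangle$. With a new negligible $\omega$,

$$
\begin{aligned}
e^{\lambda\eta}\langle e^{-\lambda(1-\eta)\tau}\rangle&\ge e^{-\lambda\theta_+(x_0)}-\lambda\omega,\\
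e^{-\lambda\eta}\langle e^{-\lambda(1+\eta)\tau}\rangle&\le e^{-\lambda\theta_-(x_0)}+\lambda\omega .
\end{aligned}\tag{20}
$$

Because $\kappa R\le C\rho^5$, the numbers $e^{\lambda\theta_\pm(x_0)}$ are moderate. The terms $\lambda\omega$ therefore change the logarithms by less than $\lambda\eta$.

The function $\Phi(\lambda)=-\log\langle e^{-\lambda\tau}\rangle$ is concave and vanishes at zero. Hence

$$
\begin{aligned}
(1-\eta)\Phi(\lambda)&\le\Phi\big((1-\eta)\lambda\big)\le\lambda[\theta_+(x_0)+2\eta],\\
(1+\eta)\Phi(\lambda)&\ge\Phi\big((1+\eta)\lambda\big)\ge\lambda[\theta_-(x_0)-2\eta].
\end{aligned}
$$

So $\Phi=\lambda\Theta[1+O(\eta)]$, which completes the proof of Eq. (5).

## III. MEAN ESCAPE TIME

### A. Analytical escape time to all orders

At $\kappa=0$, Eq. (9) is linear, and

$$
R(z)=\frac2h\int_{-\infty}^zw(z')\exp\left\{-\frac2h\left[\frac{z^3-z'^3}{3}+a(z-z')\right]\right\}dz'.
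$$

Put $z=g^{2/3}(\bar z+r/2)$, $z'=g^{2/3}(\bar z-r/2)$ and $\tilde\alpha=a/g^{4/3}$. The exponent becomes $-2r\bar z^2-r^3/6-2\tilde\alpha r$, and $w=A+Bg^{2/3}(\bar z-r/2)$. The term odd in $\bar z$ drops out of the principal value. After the Gaussian integral over $\bar z$, Eqs. (1) and (19) give

$$
\boxed{\,\langle\tau\rangle=\left[\frac{A}{g^{2/3}}\,\mathcal T(\tilde\alpha)+\frac B4\,\mathcal T'(\tilde\alpha)+t_b\right]\left[1+O(g^N)\right]}\tag{21}
$$

for every $N$, uniformly for $|\epsilon|\le g^\delta$. All four coefficient functions are evaluated at $\kappa=0$. No new special function appears at any order, in any dimension.

### B. Corrections to scaling

Write $a=\epsilon+a_hh+a_{\epsilon\epsilon}\epsilon^2+\cdots$, $A=1+A_\epsilon\epsilon+\cdots$, and $t_0=t_b(0)$. For bounded $\alpha=\epsilon/g^{4/3}$, Eq. (21) expands as

$$
\begin{aligned}
\langle\tau\rangle={}&g^{-2/3}\mathcal T+s\,\mathcal T'+t_0\\
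&+g^{2/3}\left[A_\epsilon\alpha\mathcal T+a_{\epsilon\epsilon}\alpha^2\mathcal T'+\tfrac14a_h(2a_h+B_0)\mathcal T''\right]+O(g^{4/3}),
\end{aligned}\tag{22}
$$

where $s=a_h+B_0/4$ and $\mathcal T$ is evaluated at $\alpha$. We now compute these coefficients.

#### 1. Finite launching and absorbing positions

On the path at $p=0$, Eq. (10) says that $1/f=\zeta'\,(1+B_0\zeta)/\zeta^2-\phi'$. Integrating on both sides of the origin and comparing with Eq. (12) gives

$$
t_0=\lim_{u_1\to0^+}\left[\int_{u_0}^{-u_1}\frac{du}{f}+\int_{u_1}^{u_+}\frac{du}{f}-\frac2{u_1}\right].\tag{23}
$$

This is the finite part of the deterministic travel time. The endpoints affect only $t_b$. Thus, to all orders, they never mix with the singular part of the anharmonic corrections.

#### 2. Coupling to fast degrees of freedom

In linear coordinates at the origin, write

$$
\begin{aligned}
b^u&=\epsilon+u^2+u\,\mathbf k\cdot y+y\cdot Qy+b_3u^3+b_hh+\cdots,\\
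b^y&=My+u^2\mathbf n+\cdots,\qquad D^{uu}=1+D_1u+\cdots,
\end{aligned}
$$

with $Q$ symmetric. Let $D_\times=D^{yu}(0)$ and $D_\perp=D^{yy}(0)$.

At weight 2, $E_1=0$ gives $\zeta_2=\gamma u^2+u\,\mathbf j\cdot y+y\cdot Sy+\text{const}\cdot\epsilon$, where

$$
M^T\mathbf j=-\mathbf k,\qquad M^TS+SM=-Q .
$$

On $y=0$ we then have $\Gamma(\zeta,\zeta)=1+\Gamma_1u+\cdots$, with $\Gamma_1=D_1+4\gamma+2D_\times\cdot\mathbf j$. The $u^3$ and $h$ terms of $E_1$, and the $u$ term of $E_2$, give

$$
\Gamma_1=b_3+\mathbf n\cdot\mathbf j,\qquad a_h=b_h+\gamma+D_\times\cdot\mathbf j+\mathrm{tr}(D_\perp S),\qquad B_0=-\Gamma_1 .
$$

Let $\Sigma$ solve $M\Sigma+\Sigma M^T=-D_\perp$, so that $h\Sigma$ is the stationary covariance of the linearized fast modes. Then $\mathrm{tr}(D_\perp S)=\mathrm{tr}(Q\Sigma)$. Eliminating $\gamma$, we obtain

$$
B_0=-b_3+\mathbf k\cdot M^{-1}\mathbf n,\qquad s=b_h-\frac{D_1}4-\frac12\,\mathbf k\cdot M^{-1}D_\times+\mathrm{tr}(Q\Sigma).\tag{24}
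$$

The amplitude $A$ can be read from the deterministic flow. Take $h=\kappa=0$ and $\epsilon<0$. At a zero of $b$, Eq. (6) gives $\zeta=\pm\sqrt{-a}$ and $\Gamma(\zeta,\zeta)w(\zeta)=1$. Differentiating $E_1=0$ shows that the soft eigenvalue of the Jacobian there is $\lambda_\pm=2\zeta\,\Gamma(\zeta,\zeta)$. Hence, as series in $\sqrt{-\epsilon}$,

$$
A=\sqrt{-a}\,\left(\lambda_+^{-1}-\lambda_-^{-1}\right).\tag{25}
$$

#### 3. Anharmonic corrections

Take one coordinate with additive noise and force $\epsilon+x^2+\epsilon_3x^3+\epsilon_4x^4$. Equation (24) gives $s=0$, $B_0=-\epsilon_3$ and $a_h=\epsilon_3/4$.

At $h=0$, the equation $E_1=0$ says that the force equals $\zeta'(\zeta^2+a)$. The barrier height is therefore $\frac43(-a)^{3/2}$. Expanding about the two equilibria gives

$$
\begin{aligned}
(-a)^{3/2}&=|\epsilon|^{3/2}\left[1+\left(\tfrac38\epsilon_3^2-\tfrac3{10}\epsilon_4\right)|\epsilon|+\cdots\right],\\
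\lambda_+^{-1}-\lambda_-^{-1}&=|\epsilon|^{-1/2}\left[1+\left(\tfrac{15}8\epsilon_3^2-\tfrac32\epsilon_4\right)|\epsilon|+\cdots\right].
\end{aligned}
$$

Thus $a_{\epsilon\epsilon}=\epsilon_4/5-\epsilon_3^2/4$ and $A_\epsilon=8a_{\epsilon\epsilon}$, so

$$
\langle\tau\rangle=\frac{\mathcal T}{g^{2/3}}+t_0+g^{2/3}\left[\left(\frac{\epsilon_4}5-\frac{\epsilon_3^2}4\right)\left(\alpha^2\mathcal T'+8\alpha\mathcal T\right)-\frac{\epsilon_3^2}{32}\mathcal T''\right]+O(g^{4/3}).\tag{26}
$$

The bracket is the full crossover between the two limits in Ref. [6]. As $\alpha\to-\infty$, its $\epsilon_3^2$ part behaves as $\epsilon_3^2\,\mathcal T\,(|\alpha|^{5/2}+\frac{11}8|\alpha|)$. As $\alpha\to+\infty$, the bracket behaves as $\pi\sqrt\alpha\,(\frac32\epsilon_4-\frac{15}8\epsilon_3^2)$. Both agree with the corresponding terms found there.

#### 4. Inertia and colored noise

Consider $m\ddot x+\dot x=\epsilon+x^2+g\xi$ at any fixed mass $m$. With $u=x+m\dot x$ and $y=\dot x$, the coefficients are

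$$
M=-\frac1m,\quad\mathbf k=-2m,\quad Q=m^2,\quad\mathbf n=D_\times=\frac1m,\quad\Sigma=\frac1{2m}.
$$

Equation (24) gives $B_0=2m$, $s=-m/2$ and $a_h=-m$.

Next, $a_{\epsilon\epsilon}=0$. To verify this, rescale to $m=1$, and write $v=\dot x$ and $f_\epsilon=x^2+\epsilon$. At $h=\kappa=0$, the equation $E_1=0$ is

$$
v\zeta_x+(f_\epsilon-v)\zeta_v=\zeta_v^2(\zeta^2+a).
$$

The coefficient $a_{\epsilon\epsilon}$ is determined by its $v^0$, $v^1$ and $v^2$ terms, up to total weights 4, 3 and 2 respectively. These are satisfied by $a=\epsilon$ and

$$
\zeta=x+\tfrac12f_\epsilon-\tfrac54xf_\epsilon+v\left[1-x+\tfrac14(13x^2-\epsilon)\right]-v^2+\cdots .
$$

The soft eigenvalues solve $m\lambda_\pm^2+\lambda_\pm=\pm2\sqrt{-\epsilon}$, so Eq. (25) gives $A_\epsilon=4m^2$. Therefore

$$
\langle\tau\rangle=g^{-2/3}\mathcal T-\frac m2\mathcal T'+t_0+4m^2g^{2/3}\alpha\mathcal T+O(g^{4/3}).\tag{27}
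$$

For large negative $\alpha$, these terms multiply the overdamped time by $1+2m|\epsilon|^{1/2}-4m^2|\epsilon|$. This is the expansion of Kramers' moderate-friction factor $2|\epsilon|^{1/2}/\lambda_+$ [1].

For exponentially correlated noise, take $\dot x=\epsilon+x^2+y$ and $t_c\dot y=-y+g\xi$, with $u=x+t_cy$. The coefficients are those above with $m$ replaced by $t_c$, except that $\mathbf n=0$. Hence $s=-t_c/2$.

## IV. THE DISTRIBUTION OF ESCAPE TIMES

### A. The leading correction shifts the threshold

In the critical window, $\alpha$ and $\Lambda=\lambda/g^{2/3}$ are bounded. The three arguments in Eq. (5) are then

$$
\alpha+a_hg^{2/3},\qquad\Lambda,\qquad B_0\Lambda g^{2/3},
$$

up to $O(g^{4/3})$. The third argument appears to produce a new family of distributions. At first order it does not, because of the identity

$$
4\Lambda\,\partial_\nu\mathcal G=\partial_\alpha\mathcal G\qquad\text{at }\nu=0 .\tag{28}
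$$

This reflects the fact that the supersymmetric partner of the cubic problem is its own mirror image. We prove it directly.

Let $\nu=0$ and $\Lambda>0$, and write $F_\pm=F(\pm z)$ and $F'_\pm=F'(\pm z)$. By Eq. (3), the combination $F'_+F'_-+2\Lambda F_+F_-$ has zero derivative. Letting $z\to\infty$ gives its value,

$$
F'_+F'_-+2\Lambda F_+F_-=2\Lambda\mathcal D .\tag{29}
$$

Put $\varrho=F'/F$ and $Y=F_+F'_-/(\Lambda\mathcal D)$. Equations (3) and (29) give

$$
-\tfrac12Y'+(z^2+\alpha+\varrho)Y=1 .
$$

A variation of the parameters changes $\varrho$ according to

$$
\tfrac12\delta\varrho'+(z^2+\alpha+\varrho)\,\delta\varrho=z\,\delta\nu-\varrho\,\delta\alpha .
$$

Multiply by $Y$ and integrate. The boundary terms vanish, since $Y=O(z^{-2})$ and $\delta\varrho=O(z^{-1})$. We obtain

$$
\partial_\alpha\mathcal G=-\frac1{\Lambda\mathcal D}\int F'_+F'_-\,dz,\qquad\partial_\nu\mathcal G=\frac1{\Lambda\mathcal D}\,\mathrm{PV}\!\int zF_+F'_-\,dz .
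$$

Symmetrizing in $z$, integrating by parts, and using Eq. (29),

$$
\mathrm{PV}\!\int zF_+F'_-\,dz=\frac12\int(F_+F_--\mathcal D)\,dz=-\frac1{4\Lambda}\int F'_+F'_-\,dz .
$$

This proves Eq. (28). The two first-order terms in Eq. (5) now combine into $(a_h+B_0/4)\,g^{2/3}\partial_\alpha\mathcal G$, and so

$$
-\log\langle e^{-\lambda\tau}\rangle=\mathcal G\!\left(\frac{\epsilon+sg^2}{g^{4/3}},\frac{\lambda}{g^{2/3}},0\right)+\lambda t_0+O(g^{4/3}).\tag{30}
$$

To this accuracy, every system in our class escapes like the overdamped cubic model, with $\epsilon$ replaced by $\epsilon+sg^2$ and the clock offset by $t_0$. For the massive particle, where $g^2=2k_BT$, the shift is $-mk_BT$.

### B. Cumulants

In the critical window, Eq. (5) may be differentiated in $\lambda$ any number of times. To see this, note that $\theta_+=O(g^{-2/3})$ there when $\kappa=0$. Equation (18) then gives $LV\le-cg^{2/3}V$, so

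$$
\langle e^{cg^{2/3}\tau_1}\rangle\le V(x_0)=O(g^{-2/3}).
$$

Every moment of $\tau$ is therefore bounded by a power of $1/g$. So is every derivative of $\Phi$ for $\lambda\ge0$, since weighting by $e^{-\lambda\tau}$ only lowers the moments. The bracket containing $\mathcal G$ in Eq. (5) has bounded $\Lambda$ derivatives for $0\le\Lambda\le1$.

Let $e(\Lambda)$ be the difference between $\Phi$ and this bracket. It is smaller than every power of $g$. The interpolation inequality

$$
\|e^{(n)}\|_\infty\le C\left(\|e\|_\infty+\|e\|_\infty^{1/2}\|e^{(2n)}\|_\infty^{1/2}\right)
$$

shows that the same holds for each of its derivatives.

Equation (5) thus gives every cumulant to all orders. In particular, for $n\ge2$,

$$
\langle\tau^n\rangle_c=g^{-2n/3}\left[\mathcal K_n(\alpha+sg^{2/3})+O(g^{4/3})\right],\tag{31}
$$

where $\mathcal K_n(\alpha)=(-1)^{n-1}\partial_\Lambda^n\mathcal G(\alpha,0,0)$ are the cumulants of the cubic model.

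Hathcock and Sethna conjectured that their two-parameter approximation to the distribution survives irrelevant perturbations once its parameters are corrected. Equations (30) and (31) establish this at first order, for the Laplace transform and all cumulants. Evaluating their parameters at $\alpha+sg^{2/3}$, and centering on the corrected mean, adds only $O(g^{4/3})$ to the error already present for the cubic potential.

## V. DISCUSSION

The renormalization group at a noisy saddle-node has infinitely many irrelevant variables. Equation (5) shows that their effect on the escape time collapses onto the three functions $a$, $A$ and $B$, together with a regular background. The reason is visible in Eqs. (7) and (8): changes of coordinate and of clock remove every term except these three. The method needs no stationary density, which is why it applies without detailed balance and with degenerate noise.

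For experiments, Eq. (30) means that fitting the cubic law locates the bifurcation with a systematic offset proportional to the temperature. Equation (24) gives that offset from local properties of the system.

The result has limits. The series are asymptotic, and we make no claim that they converge. Taylor coefficients alone cannot extend Eq. (5) to fixed $\epsilon<0$, since they do not determine the barrier height of a smooth force. We control the Laplace transform and the cumulants, but have not given pointwise bounds on the density. Finally, the fast modes must relax at a fixed positive rate. The limit of vanishing friction, noise with power-law correlations, and spatially extended spinodals all violate this condition and require a different analysis.

## References

[1] H. A. Kramers, Physica **7**, 284 (1940).

[2] P. Hänggi, P. Talkner, and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).

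[3] J. E. Hirsch, B. A. Huberman, and D. J. Scalapino, Phys. Rev. A **25**, 519 (1982).

[4] D. Sigeti and W. Horsthemke, J. Stat. Phys. **54**, 1217 (1989).

[5] P. Colet, M. San Miguel, J. Casademunt, and J. M. Sancho, Phys. Rev. A **39**, 149 (1989).

[6] D. Hathcock and J. P. Sethna, *Reaction rates and the noisy saddle-node bifurcation: Renormalization group for barrier crossing*, arXiv:1902.07382.

[7] B. I. Halperin, Phys. Rev. **139**, A104 (1965).

[8] G. Giacomin and M. Merle, Bernoulli **21**, 2242 (2015).

[9] M. I. Dykman and M. A. Krivoglaz, Physica A **104**, 480 (1980); D. Ryvkine, M. I. Dykman, and B. Golding, arXiv:cond-mat/0312169.

[10] N. Berglund and B. Gentz, *The Eyring–Kramers law for potentials with nonquadratic saddles*, arXiv:0807.1681.

[11] L. Delande, *Sharp spectral gap for some degenerate Witten Laplacians*, arXiv:2410.21899.

[12] J.-F. Bony, D. Le Peutrec, and L. Michel, *Eyring–Kramers law for Fokker–Planck type differential operators*, arXiv:2201.01660.

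[13] B. Nectoux, *The Eyring–Kramers formula for non-Gibbsian diffusions in a double-well potential*, arXiv:2612.22087.

[14] F. J. Wegner, Phys. Rev. B **5**, 4529 (1972).

[15] A. Raju *et al.*, Phys. Rev. X **9**, 021014 (2019).

[16] C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957).

[17] Y. Sibuya, *Uniform simplification in a full neighborhood of a transition point*, Mem. Amer. Math. Soc. **149** (1974).

[18] J. Lu and E. Vanden-Eijnden, *Exact dynamical coarse-graining without time-scale separation*, arXiv:1404.4729.

[19] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975), Chap. 2.
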